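\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[3]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\title{Closed Formulas for Descendant Cyclic Hurwitz-Hodge Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Descendant cyclic Hurwitz-Hodge integrals are evaluated in closed form. A genus zero formula is proved in every dimension. It replaces the product formulas of Jiang and Tseng for $\pp(1,N)$ and $\pp(1,1,N)$, which are false in general. A formula in all genera is proved for $\pp(1,N)$ and for the surface singularities $\frac1N(1,-2)$ with $N$ odd, among them the orbifold point of $\pp(1,1,3)$. In these cases a product formula is shown to hold asymptotically in large genus.
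\end{abstract}

\maketitle

\section{Introduction}
The degree zero Virasoro constraints for curves and surfaces lead to product formulas for descendant integrals of $\lambda_g$ and $\lambda_g\lambda_{g-1}$, as E. Getzler and R. Pandharipande found in \cite{GP}. Y. Jiang and H.-H. Tseng \cite{JT} formulated the constraints for orbifolds and looked for analogous formulas. Their Theorems 5.2 and 6.2 (we use the numbering of the April 2007 version) express the genus zero Hurwitz-Hodge integrals of $\pp(1,N)$ and $\pp(1,1,N)$ through factorials and a set of initial values. Higher genus versions appear in \cite{JT2}.

Much has been learned since. The constraints are proved for effective orbifold curves in \cite{H+}, and a proof for smooth projective varieties is proposed in \cite{LW}. Any single Hurwitz-Hodge integral can be reduced to $\psi$-integrals by a sum over stable graphs \cite{Ch, Ts, Z1}. In genus zero there are the mirror theorem of \cite{CCIT} and the formulas of \cite{BC}. In dimension one there are the relation with Hurwitz numbers \cite{JPT} and the operator formulas of \cite{Jo, H+}. Surface singularities of type $A$ are treated in all genera in \cite{Z2}. We know of no earlier closed formula in all genera for a non-Gorenstein surface singularity.

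The purpose of this paper is to evaluate the integrals of \cite{JT}, leaving no initial values. We prove the following.
\begin{enumerate}
\item In genus zero the integrals of $\pp(1,\ldots,1,N)$, in every dimension, are explicit signed sums of products of Pochhammer symbols (Theorem \ref{genus0}). Other weights are allowed as well. Theorems 5.2 and 6.2 of \cite{JT} do not hold as stated (Proposition \ref{false}).
\item For $\pp(1,N)$, and for $[\cc^2/\zz_N]$ with weights $(1,-2)$ and $N$ odd, the integrals of all genera are coefficients of one finite sum of ratios of Gamma functions (Theorems \ref{main} and \ref{master}). For $\pp(1,1,3)$ this evaluates the one-point integrals left open in Section 4 of \cite{JT2} (Theorem \ref{onepoint}).
\item In the cases (2), a product formula of the kind proposed in \cite{JT, JT2} holds up to a factor $1+O(1/g)$, with an explicit constant (Theorem \ref{large}).
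\end{enumerate}
For $\pp(1,1,N)$ with $N\geq4$ we obtain a formula only in genus zero. For lines, (2) is a more explicit form of the known operator formulas, so its main new content is the case of surfaces.

The proof of (2) uses the operator method of \cite{OP}. Its input for surfaces is an orbifold version of the spin ELSV formula of \cite{GKL}, which we derive from a theorem of \cite{AS}. Sums over cyclic orders like ours were found for the Witten-Kontsevich correlators in \cite{BDY}, and were used in \cite{GY} to reprove the large genus asymptotics of \cite{Ag}.

Section \ref{review} fixes notation. Section \ref{zero} treats genus zero. In Section \ref{all} we state the formulas in all genera and reduce them to one proposition, which is proved for lines in Section \ref{lines} and for surfaces in Section \ref{surfaces}. Section \ref{asymptotics} concerns large genus. Appendix \ref{example} compares the formulas for $\pp(1,1,3)$ with independent calculations.

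\section{Preliminaries}\label{review}

\subsection{Hurwitz-Hodge integrals}
Fix $N\geq1$. We use the following notation.

\begin{center}
\begin{tabular}{lp{0.76\textwidth}}
$\{a\}$, $(a)_m$ & the fractional part of $a$, and $\Gamma(a+m)/\Gamma(a)$ for $m\in\zz$.\\
$[w^a]$ & the coefficient of $w^a$.\\
$\ell_m(a)$ & $(-1)^{m+1}B_{m+1}(a)/(m(m+1))$ for $m\geq1$, where $B_m$ is the Bernoulli polynomial.\\
$L$ & the line bundle on $\B\zz_N$ given by the standard character.\\
$\theta$ & a tuple of numbers $\theta_1,\ldots,\theta_n\in[0,1)\cap\frac1N\zz$ with integer sum. The $i$-th point is {\em stacky} if $\theta_i\neq0$.\\
$\Mbar_{g,\theta}$ & the stack of genus $g$ stable maps $f$ to $\B\zz_N$ such that $f^*L$ has age $\theta_i$ at the $i$-th point, where $2g-2+n>0$. Its fundamental class has degree $N^{2g-1}$ over $\Mbar_{g,n}$.\\
$\psi_i$ & the descendant class pulled back from $\Mbar_{g,n}$.\\
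$E_q$ & the class $-R\pi_*f^*L^q$, of rank $g-1+\sum_i\{q\theta_i\}$. It is a vector bundle wherever $f^*L^q$ is nontrivial.\\
$c(E;s)$ & the Chern polynomial $\sum_js^jc_j(E)$.
\end{tabular}
\end{center}

Let $\bq=(q_1,\ldots,q_d)$ be weights for which all $E_{q_\alpha}$ are bundles. Put
$$\langle\tau_{k_1}(\theta_1)\cdots\tau_{k_n}(\theta_n)\rangle_g^{\bq}:=\int_{\Mbar_{g,\theta}}\psi_1^{k_1}\cdots\psi_n^{k_n}\prod_{\alpha=1}^de(E_{q_\alpha}).$$
For $\bq=(1)$ and $\bq=(1,1)$ these are the integrals $\langle\cdots|\lambda_{r_1}\rangle$ and $\langle\cdots|\lambda_{r_1}^2\rangle$ of \cite{JT, JT2}. Our $g$ is the genus of the domain curve, not of its cover.

We use the Riemann-Roch theorem of \cite{Ch, Ts} in the following form. Consider the topological field theory with basis $\one_\eta$, $\eta\in[0,1)\cap\frac1N\zz$, whose correlators equal $N^{2g-1}$ if $\sum\eta_i\in\zz$ and vanish otherwise. The pushforwards of $\prod_\alpha c(E_{q_\alpha};s_\alpha)$ to $\Mbar_{g,n}$ are obtained from it by Givental's unit-preserving action of the matrix $R$ with
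\begin{equation}\label{qrr}
R^{-1}(v)\one_\eta=\exp\Big(\sum_\alpha\sum_{m\geq1}\ell_m(\{q_\alpha\eta\})(s_\alpha v)^m\Big)\one_\eta.
\end{equation}

\subsection{Fermions}\label{fermions}
Let $\LL$ be $\frac1N(\zz+\frac12)$ or $\frac1N\zz$. Let $\chi_p,\chi_p^*$, $p\in\LL$, be free fermions with $\chi_p\chi_q^*+\chi_q^*\chi_p=\delta_{pq}$. The vacuum is killed by $\chi_p$ for $p\leq0$ and by $\chi_p^*$ for $p>0$. For a matrix $A$ indexed by $\LL$ with finitely many nonzero diagonals, put $\widehat A=\sum A_{qp}{:}\chi_q\chi_p^*{:}$. Then $[\widehat A,\widehat B]-\widehat{[A,B]}$ is a scalar. Define matrices by $T^ae_p=e_{p+a}$ and $De_p=pe_p$.

Write $\langle\cdots\rangle^\circ$ for connected vacuum expectations. For $n\geq2$, Wick's theorem reads
\begin{equation}\label{wick}
\langle\widehat A_1\cdots\widehat A_n\rangle^\circ=-\sum_\sigma\sum_{p\in\LL^n}\prod_{i=1}^n\epsilon_{i,\sigma(i)}(p_i)\,(A_i)_{p_{\sigma^{-1}(i)},\,p_i}.
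\end{equation}
Here and below $\sigma$ runs over the $n$-cycles in $S_n$. The function $\epsilon_{ij}$ is the indicator of $p>0$ if $i<j$, and minus the indicator of $p\leq0$ if $i>j$.

\section{Genus zero integrals in every dimension}\label{zero}

Fix $\bq$, $\theta$ and $k_1,\ldots,k_n\geq0$, with $n\geq3$. Assume that $q_\alpha\theta_n\notin\zz$ for all $\alpha$. For $\pp(1,\ldots,1,N)$ this says only that the last point is stacky. Let $I=\{1,\ldots,n-1\}$, and for nonempty $S\subset I$ put
$$a_S^\alpha:=\sum_{i\in S}\{q_\alpha\theta_i\},\qquad k_S:=1+\sum_{i\in S}(k_i-1)+\sum_\alpha\lfloor a_S^\alpha\rfloor.$$
The dimension constraint is $k_I=-k_n-1$.

A {\em nest} is a collection $\T$ of subsets of $I$, each with at least two elements, such that $I\in\T$, any two members are disjoint or comparable, and $k_S\geq0$ for every member $S\neq I$. For $S\in\T$ put
$$m_S^\alpha:=\lfloor a_S^\alpha\rfloor-\sum_{S'}\lfloor a_{S'}^\alpha\rfloor,$$
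where $S'$ runs over the maximal members of $\T$ strictly contained in $S$.

\begin{thm}\label{genus0}
If $k_I=-k_n-1$, we have
$$\langle\tau_{k_1}(\theta_1)\cdots\tau_{k_n}(\theta_n)\rangle_0^{\bq}=\frac{(-1)^{n+k_n}}{N}\sum_{\text{\rm nests }\T}(-1)^{|\T|}\prod_{S\in\T}\prod_{\alpha=1}^d\big(\{a_S^\alpha\}\big)_{m_S^\alpha}.$$
\end{thm}

\begin{proof}
Let $\mathcal L$ be Givental's cone for $\B\zz_N$ twisted by the inverse equivariant Euler classes of the $L^{q_\alpha}$, with parameters $s_\alpha$. By \cite[Theorem 4.6]{CCIT} it contains
$$\mathcal I(y)=-z+\sum_{m\geq1}\frac{(-z)^{1-m}}{m!}\sum_{\eta_1,\ldots,\eta_m}y_{\eta_1}\cdots y_{\eta_m}\prod_\alpha\prod_{j=0}^{\lfloor a^\alpha\rfloor-1}\big(s_\alpha+(\{a^\alpha\}+j)z\big)\,\one_{\{\sum\eta_i\}},$$
where $a^\alpha=\sum_i\{q_\alpha\eta_i\}$.

We may replace $y_\eta$ by $y_\eta(z)=\sum_{l\geq0}y_{\eta,l}z^l$ without leaving $\mathcal L$ (compare \cite{Gi}). Indeed, let $V_y$ be the tangent space at $\mathcal I(y)$. Then $\mathcal I(y)\in zV_y\subset\mathcal L$, the derivatives $\partial\mathcal I/\partial y_\eta$ lie in $V_y$, and the operators $z\,\partial/\partial y_\eta$ preserve sections of $V$. Taylor's formula therefore gives $\mathcal I(y+zv(z))\in zV_y$.

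Write $-z+\bt$, with $\bt=\sum t_{\eta,l}z^l\one_\eta$, for the part of $\mathcal I(y(z))$ with nonnegative powers of $z$. Both $\bt$ and the correlators containing $\one_{\theta_n}$ are polynomial in $s$, so we may set $s=0$. A term $y_{\eta_1,l_1}\cdots y_{\eta_m,l_m}/m!$ then contributes to $z^l\one_\eta$, where
$$\eta=\Big\{\sum\eta_i\Big\},\qquad l=1+\sum(l_i-1)+\sum_\alpha\lfloor a^\alpha\rfloor,$$
with coefficient $(-1)^{m-1}\prod_\alpha(\{a^\alpha\})_{\lfloor a^\alpha\rfloor}$. Let $Q_{\eta,l}(y)$ be the sum of these contributions with $m\geq2$. The class dual to $\one_{\theta_n}$ is $N\one_{1-\theta_n}$, so the definition of $\mathcal L$ gives
\begin{gather*}
y_{\eta,l}=t_{\eta,l}-Q_{\eta,l}(y)\qquad(l\geq0),\\
\sum_{m\geq2}\frac1{m!}\langle\bt(\psi)^m\,\tau_{k_n}(\theta_n)\rangle_0^\bq=\frac{(-1)^{k_n+1}}NQ_{1-\theta_n,\,-k_n-1}(y).
\end{gather*}

Solve the first equation by iteration, substitute in the second, and apply $\prod_{i\in I}\partial/\partial t_{\theta_i,k_i}$ at $\bt=0$. The result is a sum over rooted trees with leaf set $I$ in which every other vertex has at least two children. By induction, the vertex whose set of leaves is $S$ has $l=k_S$, $\{a^\alpha\}=\{a_S^\alpha\}$ and $\lfloor a^\alpha\rfloor=m_S^\alpha$. So the trees that occur are exactly the nests. The signs $(-1)^{m-1}$ multiply to $(-1)^{n-2}$, and each of the $|\T|-1$ substitutions of $-Q$ gives one more sign.
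\end{proof}

For example, take $N=3$, $\bq=(1,1,1)$ and six insertions $\tau_0(\frac13)$. The nests with nonzero weight are $\{I\}$ and five nests $\{I,S\}$ with $|S|=4$. They give $\frac13(-\frac8{27}+\frac5{27})=-\frac1{27}$, the known invariant of $[\cc^3/\zz_3]$.

\begin{prop}\label{false}
Theorems 5.2 and 6.2 of \cite{JT} fail in general, however their constants $c_{j,g}$ are chosen.
\end{prop}

\begin{proof}
Put $b_i=\theta_i$ for lines and $b_i=2\theta_i-\frac12$ for surfaces. Both theorems imply that the integral, multiplied by $\prod_i(b_i)_{k_i+1}$, is an affine function of the stacky exponents $k_i$. Suppose that $\theta_1=\theta_2$. By symmetry, this function takes the same value at $(k_1,k_2)=(2,0)$ and $(0,2)$, hence also at $(1,1)$. So they imply
$$\langle\tau_1\tau_1\cdots\rangle=\frac{b_1+2}{b_1+1}\langle\tau_2\tau_0\cdots\rangle.$$
Take $N=n=5$ and all $\theta_i=\frac15$. Then $E_1$ has rank zero, and the two integrals are $\frac15\int_{\Mbar_{0,5}}\psi_1\psi_2=\frac25$ and $\frac15\int_{\Mbar_{0,5}}\psi_1^2=\frac15$. Their ratio is $2$, whereas the asserted ratios are $\frac{11}6$ and $\frac{19}9$.
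\end{proof}

\begin{rmk}
The failure persists when every stacky type is present. For $\pp(1,2)$ with eight stacky points, Theorem \ref{genus0} gives $-\frac{15}8$ and $-\frac{15}{16}$ for the two integrals. For $\pp(1,1,3)$ it gives $\langle\tau_0(\frac23)\tau_0(\frac13)^6\tau_1(\frac13)\rangle_0=\frac{40}{243}$, and after adding $\tau_0(0)$ the string equation again forces the ratio $2$. The recursion used in \cite{JT} removes only non-stacky points, so it does not determine the dependence on the stacky exponents.
\end{rmk}

\section{Formulas in all genera}\label{all}

From now on we are in one of two cases:
\begin{center}
\begin{tabular}{llll}
$d=1$: & $N$ arbitrary, & $\bq=(1)$, & $\Lambda:=c(E_1;1)$;\\
$d=2$: & $N$ odd, & $\bq=(1,-2)$, & $\Lambda:=c(E_1;-2)\,c(E_{-2};1)$.
\end{tabular}
\end{center}
The second is the point $[0,0,1]$ of $\pp(1,N-2,N)$. Put $\LL=\frac1N(\zz+\frac d2)$. Let $\delta_i\in(0,1]$ be congruent modulo $1$ to $\theta_i$ if $d=1$, and to $\frac12-\theta_i$ if $d=2$. At a stacky point $\delta_i=\sum_\alpha\{q_\alpha\theta_i\}-\frac{d-1}2$.

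\subsection{Statements}
Ratios of Gamma functions stand for their Stirling series
\begin{equation}\label{stirling}
\frac{\Gamma(w+a)}{\Gamma(w+b)}=w^{a-b}\exp\sum_{m\geq1}\frac{\ell_m(a)-\ell_m(b)}{w^m}.
\end{equation}
For $a-b\in\zz$ this is the expansion of a rational function at infinity. Put $w_i^\pm=w_i\pm du_i/2$ and define
\begin{equation}\label{Phi}
\Phi(w;u):=-\sum_\sigma\sum_\rho\prod_{i=1}^n\frac{w_i^{du_i}}{w_i^--w_{\sigma(i)}^+}\cdot\frac{\Gamma(w_i^-+\rho_i)}{\Gamma(w_i^++\rho_{\sigma^{-1}(i)})}.
\end{equation}
Here $\rho$ runs over the $N$ tuples in $(\LL\cap[0,1))^n$ with $\rho_{\sigma^{-1}(i)}\equiv\rho_i+d\delta_i$ modulo $1$ for all $i$. Expand in the region $|w_1|\gg\cdots\gg|w_n|\gg1$:
$$\Phi(w;u)=\sum_x\Phi_x(u)\prod_iw_i^{-x_i-1}.$$
Up to a monomial, $\Phi$ is a power series in $w_2/w_1,\ldots,w_n/w_{n-1},1/w_n$. Hence the partial sums $x_1+\cdots+x_j$ are bounded below on its support. For $n\geq2$ each $\Phi_x(u)$ is a polynomial.

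For $x>0$ let $x!=x(x-1)\cdots$ and $x!!=x(x-2)\cdots$, where only the positive factors are taken. Let $r=g-1+\sum\theta_i$ be the rank of $E_1$, and put
$$\Pi(x):=\prod_ix_i!\quad(d=1),\qquad\Pi(x):=2^g(-2)^r\prod_ix_i!!\quad(d=2).$$

\begin{thm}\label{main}
Suppose that all points are stacky. Put $x_i=d(k_i+\delta_i)$, and assume the dimension constraint $\sum x_i=2g-2+n$. We have
\begin{multline*}
\langle\tau_{k_1}(\theta_1)\cdots\tau_{k_n}(\theta_n)\rangle_g^\bq=\frac{N^{2g-2}}{\Pi(x)}\,\Phi_x(0)\\
=-\frac{N^{2g-2}}{\Pi(x)}\Big[\prod_iw_i^{-x_i-1}\Big]\sum_\sigma\sum_\rho\prod_{i=1}^n\frac{1}{w_i-w_{\sigma(i)}}\cdot\frac{\Gamma(w_i+\rho_i)}{\Gamma(w_i+\rho_{\sigma^{-1}(i)})}.
\end{multline*}
\end{thm}

This is the lowest degree part of a formula that also covers non-stacky points. Put
$$P_g(u):=\int_{\Mbar_{g,\theta}}\frac{\Lambda}{\prod_i(1-du_i\psi_i)}.$$
Suppose that some point is stacky and the dimension constraint holds. Then $[\prod u_i^{k_i}]P_g$ is $\langle\prod\tau_{k_i}(\theta_i)\rangle_g^\bq$ if $d=1$, and $2^{\sum k_i}(-2)^r$ times this integral if $d=2$.

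\begin{thm}\label{master}
For every $\theta$ with $n\geq1$ we have
$$d^{g+n}N^{2-2g}P_g(u)=\sum_{j\geq0}\frac1{j!}\Big(\frac{d-1}3\sum_iu_i^3\Big)^j\sum_\kappa\Phi_{d(\kappa+\delta)}(u)\prod_{i=1}^n\frac{u_i^{\kappa_i}}{(u_i+\delta_i)_{\kappa_i+1}},$$
where $\kappa\in\zz^n$ satisfies $\sum(\kappa_i+\delta_i)=(2g-2+n)/d-j$. The terms are expanded at $u=0$, and only finitely many contribute to each monomial.
\end{thm}

\subsection{An operator formula}
Call $u$ {\em admissible} if $u_i>0$ and $u_i+\delta_i\in\zz$ for all $i$. Let $F(p)=p^{d+1}/(d+1)!$. For admissible $u$ put
$$C(u):=\Big\langle e^{\widehat{T^{-1}}}\,e^{\beta\widehat{F(D)}}\prod_{i=1}^n\widehat{T^{du_i}}\Big\rangle^\circ,$$
where connectedness refers to the last $n$ operators. The following is proved in Sections \ref{lines} and \ref{surfaces}.

\begin{prop}\label{elsv}
For admissible $u$ and $b=(2g-2+n)/d+\sum u_i$, we have
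$$[\beta^b]\,C(u)=d^{g+n}N^{2-2g}P_g(u)\prod_{i=1}^n\frac{u_i^{u_i+\delta_i}}{\Gamma(u_i+\delta_i)}.$$
\end{prop}

We now evaluate the left side. Put
$$f_i(w):=e^{\beta(F(w+du_i/2)-F(w-du_i/2))}=\exp\Big(\beta u_iw^d+\beta\,\frac{d-1}3u_i^3\Big).$$

\begin{lemma}\label{residue}
For admissible $u$ we have
$$C(u)=[w_1^{-1}\cdots w_n^{-1}]\ \Phi(w;u)\prod_iw_i^{-du_i}f_i(w_i).$$
\end{lemma}

\begin{proof}
We work modulo a power of $\beta$, so that each $f_i$ is a polynomial.

Let $n\geq2$. Both exponentials in $C(u)$ fix the vacuum, and scalars do not affect connected expectations. Hence $C(u)=\langle\widehat A_1\cdots\widehat A_n\rangle^\circ$ with
$$A_i=e^{T^{-1}}\,T^{du_i}f_i(D+du_i/2)\,e^{-T^{-1}}.$$
The entry $(A_i)_{qp}$ vanishes unless $j=p-q+du_i$ is an integer. In that case
$$(A_i)_{qp}=\sum_{a=0}^j\frac{(-1)^af_i(p+du_i/2-a)}{a!\,(j-a)!}=[w_i^{-1}]\,f_i(w_i)\frac{\Gamma(w_i^--p)}{\Gamma(w_i^+-q+1)}.$$
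The second equality is the residue theorem. For $j<0$ all three expressions vanish.

Insert this in (\ref{wick}) and fix the classes $p_i\equiv-\rho_i$ modulo $1$, with $\rho_i\in[0,1)$. The tuples $\rho$ that occur are those of (\ref{Phi}). The index $p=p_i$ appears only in $\epsilon_{i,\sigma(i)}(p)$ and in
$$\frac{\Gamma(w_i^--p)}{\Gamma(w_{\sigma(i)}^+-p+1)}=\frac{G(p-1)-G(p)}{w_i^--w_{\sigma(i)}^+},\qquad G(p):=\frac{\Gamma(w_i^--p)}{\Gamma(w_{\sigma(i)}^+-p)}.$$
The ratio $G(p+1)/G(p)$ is $w_{\sigma(i)}/w_i$ times a unit. So in our region $G(p)$ tends formally to zero as $p\to+\infty$ if $i<\sigma(i)$, and as $p\to-\infty$ if $i>\sigma(i)$. In both cases the sum over $p$ telescopes to $G(-\rho_i)/(w_i^--w_{\sigma(i)}^+)$. The product of these factors is the summand of (\ref{Phi}) divided by $\prod w_i^{du_i}$.

Let $n=1$, so that $m=du_1$ is a positive integer. Applied to the vacuum, $\widehat{T^m}$ acts as the sum of $\chi_{p+m}\chi_p^*$ over $p=-\rho-a$ with $\rho\in\LL\cap[0,1)$ and $0\leq a<m$. The operator $e^{\beta\widehat{F(D)}}$ multiplies such a term by $f_1(p+m/2)$. Moreover
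$$\big\langle e^{\widehat{T^{-1}}}\chi_{p+m}\chi_p^*\big\rangle=\sum_{j=0}^a\frac{(-1)^j}{j!\,(m-j)!}=\frac{(-1)^a}{m\,a!\,(m-1-a)!}.$$
The residue theorem now gives
$$C(u)=\frac1m\sum_\rho[w^{-1}]\,f_1(w)\frac{\Gamma(w+\rho-m/2)}{\Gamma(w+\rho+m/2)},$$
which is the claim.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{master}]
By Lemma \ref{residue}, $C(u)=\sum_x\Phi_x(u)\prod_i[w^{x_i+du_i}]f_i(w)$. Only exponents $x_i=d(\kappa_i+\delta_i)$ with $\kappa_i\in\zz$ contribute, and
$$[w^{x_i+du_i}]\,e^{\beta u_iw^d}=\beta^{\kappa_i+\delta_i+u_i}\,\frac{u_i^{u_i+\delta_i}}{\Gamma(u_i+\delta_i)}\cdot\frac{u_i^{\kappa_i}}{(u_i+\delta_i)_{\kappa_i+1}}.$$
Together with Proposition \ref{elsv}, this proves the identity at every admissible $u$.

We pass to Laurent coefficients one variable at a time. The partial sums of $\kappa$ are bounded below, so $j$ and $\sum\kappa_i$ take finitely many values. The rational function $u_i^{\kappa_i}/(u_i+\delta_i)_{\kappa_i+1}$ is $O(u_i^{\kappa_i})$ at $0$, because $\delta_i>0$. It vanishes at an admissible $u_i$ when $\kappa_i<-u_i-\delta_i$.

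Suppose that the coefficients of $u_1^{k_1}\cdots u_{l-1}^{k_{l-1}}$ on the two sides agree for all admissible $u_l,\ldots,u_n$. Fix admissible $u_{l+1},\ldots,u_n$. In the contributing terms $\kappa_i\leq k_i$ for $i<l$, and $\kappa_i$ is bounded below for $i>l$. With the bounds on the partial sums, this leaves finitely many $\kappa$, independently of $u_l$. Both sides are thus rational functions of $u_l$. They agree at infinitely many points, so their Laurent coefficients at $u_l=0$ agree. Induction on $l$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $n\geq2$. Put $K=\sum k_i$. The term $(j,\kappa)$ in Theorem \ref{master} contains only monomials of total degree at least $3j+\sum\kappa_i=K+2j$. So the part of degree $K$ on the right side is
$$\sum_{\sum\kappa_i=K}\Phi_{d(\kappa+\delta)}(0)\prod_i\frac{u_i^{\kappa_i}}{(\delta_i)_{\kappa_i+1}}.$$
Compare the coefficients of $\prod u_i^{k_i}$, and note that $d^{k_i+1}(\delta_i)_{k_i+1}$ is $x_i!$ for $d=1$ and $x_i!!$ for $d=2$.
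\end{proof}

\section{The operator formula for weighted projective lines}\label{lines}

For $d=1$, Proposition \ref{elsv} restates a result of \cite{JPT}. Put $\mu_i=Nu_i$, so that $\theta_i=\{-u_i\}$. Let $H$ be the weighted number of connected genus $g$ covers of $\pp^1$ with profile $(N,\ldots,N)$ over $0$, labelled profile $\mu$ over $\infty$, and $b$ simple branch points. By \cite[Theorem 1]{JPT},
$$\frac H{b!}=N^{1-g+\sum\{u_i\}}\prod_i\frac{\mu_i^{\lfloor u_i\rfloor}}{\lfloor u_i\rfloor!}\int_{\Mbar_{g,\theta}}\frac{c(E_1;N)}{\prod(1-\mu_i\psi_i)}=N^bP_g(u)\prod_i\frac{u_i^{\lfloor u_i\rfloor}}{\lfloor u_i\rfloor!}.$$
The character formula for Hurwitz numbers (see \cite{OP, Jo}) is
$$\frac H{b!}=[\beta^b]\Big\langle e^{\widehat{T^{-1}}/N}e^{\beta N^2\widehat{F(D)}}\prod_i\frac{\widehat{T^{u_i}}}{\mu_i}\Big\rangle^\circ=\frac{N^{2b-n-\sum u_i}}{\prod u_i}\,[\beta^b]\,C(u).$$
Since $\lfloor u_i\rfloor+1=u_i+\delta_i$, the two formulas give Proposition \ref{elsv}.\qed

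\section{The operator formula for weighted projective surfaces}\label{surfaces}

In this section $d=2$ and $N$ is odd. The calculation follows those of \cite{GKL, LPSZ}.

\subsection{Two results on topological recursion}
Introduce two neutral fermions by
$$\chi_{k/N}=\frac{\phi_k+\ii\phi_k'}{\sqrt2},\qquad\chi^*_{k/N}=(-1)^k\frac{\phi_{-k}-\ii\phi'_{-k}}{\sqrt2}\qquad(k\in\zz).$$
Index matrices by $k$ instead of $k/N$. The matrices $T^{-1}$, $F(D)$ and $T^{2u_i}$ satisfy $A_{kl}=-(-1)^{k+l}A_{-l,-k}$, since $N$ and $2Nu_i$ are odd. For such a matrix, $\widehat A$ is the sum of $A^\phi=\frac12\sum(-1)^lA_{kl}{:}\phi_k\phi_{-l}{:}$ and the same expression in $\phi'$. Even expressions in $\phi$ and in $\phi'$ commute, and their expectations factorize. Hence, as in \cite{DJKM},
$$C(u)=2C^\phi(u),$$
where $C^\phi$ is defined like $C$ with each $\widehat A$ replaced by $A^\phi$. The $C^\phi(u)$ are the connected correlators of a hypergeometric 2-BKP tau function.

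On the $z$-line put $y=z^N$, $\mathsf x=y^2/2-\log y$, $X=e^{-\mathsf x/N}=ze^{-y^2/(2N)}$, and
$$\omega_{0,1}=-y\,d\mathsf x,\qquad\omega_{0,2}=\Big(\frac1{(z_1-z_2)^2}+\frac1{(z_1+z_2)^2}\Big)dz_1dz_2.$$
The zeros of $d\mathsf x$ are the points $\pm a$ with $a^N=1$, and they are simple. Let $\omega_{g,n}$ be given by topological recursion, with residues at the $N$ points $a$ and kernel $\frac12\int_{\bar z}^z\omega_{0,2}(z_0,\cdot)/(\omega_{0,1}(z)-\omega_{0,1}(\bar z))$. Here $z\mapsto\bar z$ is the local involution.

The first result is due to Alexandrov and Shadrin \cite{AS}. They prove this recursion for spin Hurwitz numbers with completed cycles, whenever $y$ is an odd polynomial in $z$ and $\log(z/X)$ is an even polynomial in $y$. In our case and normalization it says that, near $z_i=0$,
\begin{equation}\label{as}
\omega_{g,n}=2^n\sum_{2Nu_i\text{ odd, positive}}[\beta^b]\,C^\phi(u)\prod_iX_i^{2Nu_i-1}dX_i,
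\end{equation}
with $b$ as in Proposition \ref{elsv}.

The second result is from \cite{Ey, DOSS}. Write $\mathsf x=\mathsf x(a)+t_a^2/2$ near $a$. Put $y_a=(dy/dt_a)(a)$ and $d\xi^a(z)=\omega_{0,2}(z,z')/dt_a(z')|_{z'=a}$. Consider the topological field theory with orthonormal basis $e_a$ whose only nonzero correlators are $\langle e_a,\ldots,e_a\rangle_{g,n}=y_a^{2-2g-n}$. Using formal Gaussian integrals, define
$$R^{-1}(v)e_a=-\sum_{a'}e_{a'}\sqrt{\frac v{2\pi}}\int e^{-t_{a'}^2/(2v)}d\xi^a.$$
Assume that
\begin{gather}
\Big(d_1\frac1{d\mathsf x_1}+d_2\frac1{d\mathsf x_2}\Big)\omega_{0,2}=-\sum_ad\xi^a(z_1)\,d\xi^a(z_2),\label{factor}\\
R^{-1}(v)\sum_ay_ae_a=\sum_a\frac{e_a}{\sqrt{2\pi v}}\int e^{-t_a^2/(2v)}dy.\label{unit}
\end{gather}
Then the classes $\Omega_{g,n}$ obtained by the unit-preserving action of $R$ satisfy
\begin{equation}\label{doss}
\omega_{g,n}=\sum_{a,k}\int_{\Mbar_{g,n}}\Omega_{g,n}(e_{a_1},\ldots,e_{a_n})\prod_i\psi_i^{k_i}\,d\Big(-\frac d{d\mathsf x_i}\Big)^{k_i}\xi^{a_i}(z_i).
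\end{equation}

\subsection{Proof of Proposition \ref{elsv} for $d=2$}
Choose $t_a=\sqrt2(y-1)+\cdots$, so that $y_a=1/\sqrt2$. Let $c$ run over the $N$ numbers in $(0,1)$ with $2Nc$ odd. Put $W=y^2$ and
$$\xi_c=\frac{z^{2Nc}}{1-W},\qquad\varepsilon_c=\frac1{\sqrt2}\sum_aa^{-2Nc}e_a.$$
Then
$$\xi^a=\frac{\sqrt2}N\cdot\frac{z/a}{1-(z/a)^2}=\frac{\sqrt2}N\sum_ca^{-2Nc}\xi_c,\qquad\sum_ae_a\xi^a=\frac2N\sum_c\varepsilon_c\xi_c.$$
We have $\omega_{0,2}=d_1d_2\log\frac{z_1-z_2}{z_1+z_2}$ and $\partial_{\mathsf x}=z\partial_z/(N(W-1))$. So (\ref{factor}) follows from
$$(\partial_{\mathsf x_1}+\partial_{\mathsf x_2})\log\frac{z_1-z_2}{z_1+z_2}=-\frac2N\sum_c\xi_c(z_1)\xi_{1-c}(z_2)=-\sum_a\xi^a(z_1)\xi^a(z_2).$$

Near $a$ we have $\xi_c=a^{2Nc}W^c/(1-W)$ and $t_a^2=W-1-\log W$. Integration by parts and Stirling's series for $\Gamma(\frac1{2v}+c)$ give
\begin{align*}
-\sqrt{\frac v{2\pi}}\int e^{-t_a^2/(2v)}\,d\frac{W^c}{1-W}&=\frac1{2\sqrt{2\pi v}}\int e^{-t_a^2/(2v)}W^{c-1}dW\\
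&=\frac1{\sqrt2}\exp\sum_m\ell_m(c)(2v)^m.
\end{align*}
It follows that
$$R^{-1}(v)\varepsilon_c=\exp\Big(\sum_m\ell_m(1-c)(2v)^m\Big)\varepsilon_c.$$
The case $c=\frac12$ also proves (\ref{unit}), since $\sum y_ae_a=\varepsilon_{1/2}$ and $dy=\frac12W^{-1/2}dW$.

Identify $\varepsilon_c$ with $\one_\eta$, where $\eta=\{c-\frac12\}$. The duplication and reflection formulas for Bernoulli polynomials give
$$2^m\ell_m(1-c)=\ell_m(\{-2\eta\})+(-2)^m\ell_m(\eta).$$
So $R$ is the matrix (\ref{qrr}) of the class $\Lambda$. The topological correlator of $\varepsilon_{c_1},\ldots,\varepsilon_{c_n}$ is $2^{g-1}N$ if $\sum\eta_i\in\zz$, and zero otherwise. Multiplying the genus $g$ correlators by $(2/N^2)^{g-1}$ only rescales the pairing, and commutes with the action of $R$. Hence $\Omega_{g,n}(\one_{\theta_1},\ldots,\one_{\theta_n})$ is $2^{g-1}N^{2-2g}$ times the pushforward of $\Lambda$.

Finally $e^{-2\mathsf x}=We^{-W}$, so Lagrange inversion gives
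$$\xi_c=\sum_{u\in c+\zz_{\geq0}}\frac{u^{u-c}}{(u-c)!}X^{2Nu}.$$
On $X^{2Nu}$ the operator $-d/d\mathsf x$ acts as $2u$. Comparing (\ref{as}) with (\ref{doss}), we get
$$2^{n-1}[\beta^b]\,C(u)=2^{g-1}N^{2-2g}P_g(u)\prod_i\Big(\frac2N\cdot2Nu_i\cdot\frac{u_i^{u_i-c_i}}{(u_i-c_i)!}\Big).$$
Since $c_i=1-\delta_i$, this is the proposition.\qed

\subsection{One-point integrals}
Let $\Mbar'\subset\Mbar_{g,(0)}$ be the union of the components with nontrivial monodromy. Put $S(t)=\sinh(t/2)/(t/2)$.

\begin{thm}\label{onepoint}
For $g\geq2$ and $N$ odd we have
$$\int_{\Mbar'}\psi_1^g\,e(E_1)e(E_{-2})=\frac{(-1)^{g-1}(g-1)!}{2^gN}\,[t^{2g}]\Big(\frac t2\coth\frac t2\cdot\log\frac{S(Nt)}{S(t)}\Big).$$
\end{thm}

\begin{proof}
Euler's Beta integral gives
$$w^{2u}\frac{\Gamma(w+\rho-u)}{\Gamma(w+\rho+u)}=\sum_{m\geq0}\frac{(2u)_m}{w^m}\,[t^m]\,e^{(1/2-\rho)t}S(t)^{2u-1}.$$
The even part of $\sum_\rho e^{(1/2-\rho)t}$ is $\sinh\frac t2\coth\frac t{2N}$. Also $(2u)_{2h}=4^h(u)_h(u+\frac12)_h$. So Theorem \ref{master}, with $\delta_1=\frac12$ and $\kappa_1=h-1$, becomes
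$$2^{g+1}N^{2-2g}P_g(u)=\sum_{j+h=g}\frac{u^{3j}}{3^jj!}\,2^{2h-1}u^{h-2}(u)_h\,[t^{2h}]\Big(S(t)^{2u}\,\frac t2\coth\frac t{2N}\Big).$$
For $g\geq2$ the terms with $j\geq1$ are $O(u^{g+1})$. Take the coefficient of $u^g$ and replace $t$ by $Nt$:
$$\int_{\Mbar_{g,(0)}}\psi_1^g\Lambda=\frac{(g-1)!}{4N}\,[t^{2g}]\,\Big(\sum_{i=1}^{g-1}\frac1i+2\log S(Nt)\Big)\frac t2\coth\frac t2.$$
The component with trivial monodromy contributes $\frac1N$ times the value for $N=1$, and we subtract it. On $\Mbar'$ the part of $\Lambda$ of degree $2g-2$ is $(-2)^{g-1}e(E_1)e(E_{-2})$.
\end{proof}

For $N=3$ these are the initial values $\langle\tau_g|\lambda_{r_1}^2\rangle$ of \cite{JT2}. For $g=2,3,4$ they equal $0$, $\frac1{9720}$ and $\frac1{27216}$.

\section{The product formula in large genus}\label{asymptotics}

\begin{thm}\label{large}
In the setting of Theorem \ref{main}, fix $N$ and $\theta$. As $g\to\infty$ we have, uniformly in $k_1,\ldots,k_n$,
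$$\Big\langle\prod_i\tau_{k_i}(\theta_i)\Big\rangle_g^\bq=(-1)^{g+n-1}\frac{N^{2g-2}(2g-3+n)!}{(2\pi)^{2g-1+n}\,\Pi(x)}\cdot\frac{\cos^{d-1}\frac\pi N}{\sin\frac\pi N}\prod_{i=1}^n(2\sin\pi x_i)\cdot\big(1+O(\tfrac1g)\big).$$
\end{thm}

\begin{proof}
Put $M=2g-2+n$. By (\ref{stirling}),
$$\Phi(w;0)=-\sum_{\sigma,\rho}\prod_i\frac{(w_i/w_{\sigma(i)})^{\rho_i}}{w_i-w_{\sigma(i)}}\cdot\exp\Big(\sum_i\sum_m\ell_m(\rho_i)\big(w_i^{-m}-w_{\sigma(i)}^{-m}\big)\Big).$$
Expand the exponential. The terms contributing to $\Phi_x(0)$ are products of $s\geq1$ factors with indices $m_1+\cdots+m_s=M$. The Fourier series
\begin{equation}\label{fourier}
\ell_m(\{-p\})=-(m-1)!\sum_{\nu\neq0}\frac{e^{2\pi\ii\nu p}}{(2\pi\ii\nu)^{m+1}}
\end{equation}
shows that $|\ell_m(\rho)|\leq(m-1)!\,(2\pi)^{-m}$.

First let $s\geq2$. Divide a factor $w_i^{-m}-w_{\sigma(i)}^{-m}$ with least $m$ by $w_i-w_{\sigma(i)}$. The quotient consists of $m$ monomials. The remaining $n-1$ denominators form a path, so every coefficient in the product of their expansions is $0$ or $\pm1$. These terms therefore contribute at most
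$$\frac{N(n-1)!}{(2\pi)^M}\sum_{s\geq2}\frac{(2n)^s}{s!}\sum_{m_1+\cdots+m_s=M}\min_l(m_l)\prod_l(m_l-1)!.$$
For $s=2$ the inner sum is $O((M-2)!)$, because $\binom{M-2}a\geq\binom{M-2}2$ for $2\leq a\leq M-4$. For $s\geq3$ it is at most $3^{s-1}M(M-s)!\leq3^s(M-2)!$, by repeated use of $\sum_{a+a'=l}a!\,a'!\leq3\,l!$. The total is $O((M-2)!\,(2\pi)^{-M})$, uniformly in $x$.

Now let $s=1$. Put $h(p)=\ell_M(\{-p\})$ and $Y_i=[T^{M-x_i},h(D)]$. We have
$$\frac{(w_i/w_j)^\rho}{w_i-w_j}=\sum_{p\equiv-\rho}\epsilon_{ij}(p)\,w_i^{-p}w_j^{p-1}.$$
So by (\ref{wick}) the contribution is
$$\sum_{i=1}^n\big\langle\widehat{T^{-x_1}}\cdots\widehat{Y_i}\cdots\widehat{T^{-x_n}}\big\rangle^\circ,$$
with $\widehat{Y_i}$ in the $i$-th place. Each $\widehat{T^{-x_j}}$ kills the vacuum, so only $i=n$ survives. Commuting these operators to the right, we obtain $\sum_{-x_1<p\leq0}\tilde h(p)$, where
$$[T^{-x_2},[\ldots,[T^{-x_{n-1}},Y_n]\ldots]]=T^{x_1}\tilde h(D).$$
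Passing from $h$ to $\tilde h$ multiplies the $\nu$-th Fourier mode by $\prod_{j\geq2}(1-e^{-2\pi\ii\nu x_j})$, which vanishes if $N$ divides $\nu$. Let $p_0=(d-2)/(2N)$ be the largest nonpositive element of $\LL$. Summing a geometric series in $p$ gives
$$-(M-1)!\sum_{\nu\notin N\zz}\frac{e^{2\pi\ii\nu p_0}\prod_{j=1}^n(1-e^{-2\pi\ii\nu x_j})}{(2\pi\ii\nu)^{M+1}(1-e^{-2\pi\ii\nu/N})}.$$
The terms $\nu=\pm1$ add up to
$$(-1)^{g+n-1}\frac{(M-1)!}{(2\pi)^{M+1}}\cdot\frac{\cos^{d-1}(\pi/N)}{\sin(\pi/N)}\prod_j2\sin\pi x_j.$$
Since all points are stacky, the trigonometric factor is nonzero, and its absolute value does not depend on $k$. The other $\nu$ give a relative error $O(2^{-M})$, and the terms with $s\geq2$ give $O(1/M)$. Theorem \ref{main} completes the proof.
\end{proof}

\appendix

\section{An example: $\pp(1,1,3)$}\label{example}

The checks below are not used in the proofs. Let $N=3$, $d=2$ and $\theta=(\frac13,\frac23)$. Expanding (\ref{Phi}) gives
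$$\Phi_{(1/3,\,5/3)}(0)=0,\qquad\Phi_{(7/3,\,5/3)}(0)=7/3^9,\qquad\Phi_{(1/3,\,11/3)}(0)=11/3^9.$$
By Theorem \ref{main},
$$\langle\tau_0(\tfrac13)\tau_0(\tfrac23)\rangle_1=0,\qquad\langle\tau_1(\tfrac13)\tau_0(\tfrac23)\rangle_2=\langle\tau_0(\tfrac13)\tau_1(\tfrac23)\rangle_2=\tfrac1{6480}.$$

Compare this with Mumford's relation $c(E_1;s)\,c(E_{-1};-s)=1$. When both bundles have rank one, it gives $e(E_1)^2=0$. This confirms the vanishing in genus one, and the case $g=2$ of Theorem \ref{onepoint}. When both have rank two, it gives $e(E_1)^2=e(E_{-1})^2=2\,\mathrm{ch}_2(E_1)^2$. This confirms the equality of the two genus two integrals.

The last relation also lets us compute the case $g=3$ of Theorem \ref{onepoint} from Chiodo's formula \cite{Ch}. Two graphs contribute to $\int\psi_1^3\,\mathrm{ch}_2(E_1)^2$. One is a genus two vertex with a loop, and the other consists of two genus one vertices joined by two edges. Using $B_3(\frac13)/6=\frac1{162}$, $\int_{\Mbar_{2,2}}\psi_1^2\psi_2^3=\frac{29}{5760}$ and $\int_{\Mbar_{1,1}}\psi_1=\frac1{24}$, we find
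$$\int_{\Mbar'}\psi_1^3\,e(E_1)^2=4\cdot\frac{3^4}{162^2}\Big(\frac{29}{2880}-\frac1{576}\Big)=\frac1{9720},$$
as the theorem predicts.

\begin{thebibliography}{DJKM}
\bibitem[Ag]{Ag} A. Aggarwal, Large genus asymptotics for intersection numbers and principal strata volumes of quadratic differentials, Invent. Math. 226 (2021).
\bibitem[AS]{AS} A. Alexandrov, S. Shadrin, Elements of spin Hurwitz theory: closed algebraic formulas, blobbed topological recursion, and a proof of the Giacchetto-Kramer-Lewa\'nski conjecture, Selecta Math. 29 (2023).
\bibitem[BC]{BC} A. Bayer, C. Cadman, Quantum cohomology of $[\cc^N/\mu_r]$, Compos. Math. 146 (2010).
\bibitem[BDY]{BDY} M. Bertola, B. Dubrovin, D. Yang, Correlation functions of the KdV hierarchy and applications to intersection numbers over $\Mbar_{g,n}$, Physica D 327 (2016).
\bibitem[Ch]{Ch} A. Chiodo, Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots, Compos. Math. 144 (2008).
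\bibitem[CCIT]{CCIT} T. Coates, A. Corti, H. Iritani, H.-H. Tseng, Computing genus-zero twisted Gromov-Witten invariants, Duke Math. J. 147 (2009).
\bibitem[DJKM]{DJKM} E. Date, M. Jimbo, M. Kashiwara, T. Miwa, Transformation groups for soliton equations IV, Physica D 4 (1982).
\bibitem[DOSS]{DOSS} P. Dunin-Barkowski, N. Orantin, S. Shadrin, L. Spitz, Identification of the Givental formula with the spectral curve topological recursion procedure, Comm. Math. Phys. 328 (2014).
\bibitem[Ey]{Ey} B. Eynard, Invariants of spectral curves and intersection theory of moduli spaces of complex curves, Commun. Number Theory Phys. 8 (2014).
\bibitem[GP]{GP} E. Getzler, R. Pandharipande, Virasoro constraints and the Chern classes of the Hodge bundle, Nuclear Phys. B 530 (1998).
\bibitem[GKL]{GKL} A. Giacchetto, R. Kramer, D. Lewa\'nski, A new spin on Hurwitz theory and ELSV via theta characteristics, arXiv:2104.05697.
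\bibitem[Gi]{Gi} A. Givental, Explicit reconstruction in quantum cohomology and K-theory, Ann. Fac. Sci. Toulouse Math. 25 (2016).
\bibitem[GY]{GY} J. Guo, D. Yang, On the large genus asymptotics of psi-class intersection numbers, Math. Ann. 388 (2024).
\bibitem[H+]{H+} J. Hu, P. Jin, H.-Z. Ke, J. Lu, H.-H. Tseng, L. Wu, Virasoro constraints for orbifold curves, arXiv:2609.01300.
\bibitem[JT]{JT} Y. Jiang, H.-H. Tseng, On Virasoro constraints for orbifold Gromov-Witten theory, arXiv:0704.2009.
\bibitem[JT2]{JT2} Y. Jiang, H.-H. Tseng, Virasoro constraints and descendant Hurwitz-Hodge integrals, arXiv:0804.3631.
\bibitem[Jo]{Jo} P. Johnson, Equivariant Gromov-Witten theory of one dimensional stacks, arXiv:0903.1068.
\bibitem[JPT]{JPT} P. Johnson, R. Pandharipande, H.-H. Tseng, Abelian Hurwitz-Hodge integrals, Michigan Math. J. 60 (2011).
\bibitem[LPSZ]{LPSZ} D. Lewa\'nski, A. Popolitov, S. Shadrin, D. Zvonkine, Chiodo formulas for the $r$-th roots and topological recursion, arXiv:1504.07439.
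\bibitem[LW]{LW} X. Liu, C. Wang, An AI-generated proof of Virasoro conjecture for Gromov-Witten invariants, arXiv:2612.22837.
\bibitem[OP]{OP} A. Okounkov, R. Pandharipande, The equivariant Gromov-Witten theory of $\pp^1$, Ann. of Math. 163 (2006).
\bibitem[Ts]{Ts} H.-H. Tseng, Orbifold quantum Riemann-Roch, Lefschetz and Serre, Geom. Topol. 14 (2010).
\bibitem[Z1]{Z1} J. Zhou, On computations of Hurwitz-Hodge integrals, arXiv:0710.1679.
\bibitem[Z2]{Z2} J. Zhou, Crepant resolution conjecture in all genera for type A singularities, arXiv:0811.2023.
\end{thebibliography}

\end{document}
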